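\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}_\nu}
\newcommand{\Pt}{\mathcal{P}_2(\R^d)}
\newcommand{\Tb}{\overline{\mathcal{T}}_2}
\newcommand{\leqc}{\preceq_{c}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{On a direct proof of the Brenier--Strassen Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gozlan and Juillet \cite{GJ20} on the quadratic barycentric transport cost, dual attainment included, for arbitrary measures with finite second moments. An optimal coupling $(X,Y)$ is found by projection in a Hilbert space, and a dual optimizer is then given by Rockafellar's formula for the pair $(Y,2(X-\E[Y|X]))$. No transport duality theorem is used, and neither are the theorems of Brenier and Strassen.
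\end{abstract}
\maketitle

\section{Introduction}
Let $\Pt$ be the set of probability measures with finite second moment on the Euclidean space $(\R^d,|\cdot|)$, and fix $\mu,\nu\in\Pt$. We write $C(\mu,\nu)$ for the set of \emph{transport plans}, the probability measures on $\R^d\times\R^d$ with marginals $\mu$ and $\nu$. A random pair whose law is such a plan is a \emph{coupling} of $\mu$ and $\nu$. Each plan has a disintegration $d\pi(x,y)=d\mu(x)dp_x(y)$ and a \emph{barycenter map}
\[
b_\pi(x)=\int y\,dp_x(y),
\]
so that $\E[Y|X]=b_\pi(X)$ when $(X,Y)\sim\pi$. By Jensen's inequality, $b_\pi$ lies in the Hilbert space $H=L^2(\mu;\R^d)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. It is characterized there by
\begin{equation}\label{eq:b}
\langle g,b_\pi\rangle=\iint g(x)\cdot y\,d\pi(x,y),\qquad\forall g\in H.
\end{equation}
For $f:\R^d\to\R\cup\{+\infty\}$, we set $f^*(x)=\sup_y\{x\cdot y-f(y)\}$, and $z\in\partial f(y)$ means that $f(y)$ is finite and $f(v)\geq f(y)+z\cdot(v-y)$ for all $v\in\R^d$.

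\subsection{The Brenier--Strassen Theorem}
Two classical results produce couplings of a special form. When $\mu$ has a density, Brenier \cite{Bre91} finds one where $Y$ is the image of $X$ under the gradient of a convex function. When $\mu\leqc\nu$, meaning that $\int f\,d\mu\leq\int f\,d\nu$ for every convex $f:\R^d\to\R$, Strassen \cite{Str65} finds one with $\E[Y|X]=X$. Gozlan and Juillet showed that the two forms appear in succession, with neither hypothesis, in the minimizers of the barycentric cost of \cite{GRST17},
\[
\Tb(\nu|\mu)=\inf_{\pi\in C(\mu,\nu)}\|b_\pi-\Id\|^2=\inf_{X\sim\mu,\,Y\sim\nu}\E\big[|\E[Y|X]-X|^2\big].
\]
Plans and couplings that reach this infimum are called \emph{optimal}.

Their result involves the set $B_\nu$ of probability measures $\eta$ with finite first moment such that $\eta\leqc\nu$. Since $|\cdot|^2$ is convex, $B_\nu$ is a subset of $\Pt$, on which we use the distance $W_2$ given by $W_2^2(\mu,\eta)=\inf_{X\sim\mu,\,V\sim\eta}\E[|V-X|^2]$.

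\begin{prop}[{\cite[Proposition 1.1]{GJ20}, \cite{ACJ20}}]\label{prop:projection}
The function $W_2(\mu,\cdot)$ has exactly one minimizer $\bar\mu$ on $B_\nu$, called the projection of $\mu$, and $W_2^2(\mu,\bar\mu)=\Tb(\nu|\mu)$.
\end{prop}

Let $\F$ be the class of lower semi-continuous convex functions $f:\R^d\to\R\cup\{+\infty\}$ that are $\nu$-integrable, and put
\[
Q_2f(x)=\inf_{v\in\R^d}\{f(v)+|v-x|^2\},\qquad x\in\R^d.
\]
The aim of this note is a simple proof of the following statement.

\begin{thm}[{\cite[Theorem 1.2]{GJ20}}]\label{thm:main}
Let $\mu,\nu\in\Pt$.
\begin{itemize}
\item[(a)] Every $f\in\F$ satisfies $\int Q_2f\,d\mu-\int f\,d\nu\leq\Tb(\nu|\mu)$, and some $f^\circ\in\F$ satisfies
\begin{equation}\label{eq:attainment}
\int Q_2f^\circ\,d\mu-\int f^\circ\,d\nu=\Tb(\nu|\mu).
\end{equation}
\item[(b)] Take any $f^\circ\in\F$ satisfying \eqref{eq:attainment}, and set $h=\frac12(f^\circ+|\cdot|^2)$ and $\varphi=h^*$. Then $\varphi$ is a convex function of class $\mathcal C^1$ on $\R^d$, its gradient is $1$-Lipschitz on $\R^d$, and $\bar\mu=\nabla\varphi_\#\mu$.
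\item[(c)] Optimal couplings exist. A coupling $(X,Y)$ of $\mu$ and $\nu$ is optimal if and only if $\E[Y|X]=\nabla\varphi(X)$ almost surely. In that case $\E[Y|X]\sim\bar\mu$, and $(\E[Y|X],Y)$ is a martingale.
\end{itemize}
\end{thm}

\subsection{Idea of the proof and organization of the paper}
The number $\Tb(\nu|\mu)$ is the squared distance in $H$ from $\Id$ to the convex set of barycenter maps. At the nearest point, the usual obtuse angle condition says that $Y$ is as correlated as possible with the \emph{residual} $X-\E[Y|X]$. This is a linear transport problem, so twice the residual is a subgradient at $Y$ of an explicit convex function $f$. The residual depends on $X$ alone, so the subgradient inequality can be averaged conditionally on $X$. These three steps are the three items below.

\begin{prop}\label{prop:key}\
\begin{itemize}
\item[(a)] Optimal plans exist, and they all have the same barycenter map $T\in H$. A plan $\pi$ is optimal if and only if
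\begin{equation}\label{eq:angle}
\iint (x-b_\pi(x))\cdot y\,d(\pi'-\pi)(x,y)\leq0,\qquad\forall\pi'\in C(\mu,\nu).
\end{equation}
\item[(b)] Given an optimal plan $d\pi(x,y)=d\mu(x)dp_x(y)$, there is $f\in\F$ such that $2(x-T(x))\in\partial f(y)$ for $\pi$-almost every $(x,y)$.
\item[(c)] With this $f$, for $\mu$-almost every $x$ and all $v\in\R^d$,
\begin{equation}\label{eq:key}
f(v)+|v-x|^2\geq\int f\,dp_x+|T(x)-x|^2+|v-T(x)|^2.
\end{equation}
\end{itemize}
\end{prop}

Proposition \ref{prop:projection} and Theorem \ref{thm:main} then each follow from \eqref{eq:key} in a few lines. Section \ref{sec:link} records two by-products of the argument. Section \ref{sec:proofs}, which does not depend on it, holds the proofs.

\subsection{More about earlier proofs and related ideas}
The proof in \cite{GJ20} starts from the duality theorem of \cite{GRST17}. It extracts $f^\circ$ from a maximizing sequence, differentiates $t\mapsto Q_2(f^\circ+tu)$ for convex $u$ and for truncations of $-f^\circ$, and calls on Strassen's theorem to build an optimal plan. The projection is handled separately, through compactness of $B_\nu$ and generalized geodesics. Backhoff-Veraguas, Beiglb\"ock and Pammer \cite{BBP19} obtain the map $\nabla\varphi$ from general theorems on existence, monotonicity and stability for weak transport costs. The short argument in \cite{BP22} concerns the converse fact, that $1$-Lipschitz gradients of convex functions are optimal.

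The most concise derivation that we know is due to Beiglb\"ock, Pammer, Riess and Schrott \cite{BPRS25}. It rests on their fundamental theorem of weak transport, which supplies primal attainment, duality and dual attainment, the last again through a maximizing sequence. For extensions to other stochastic orders and to $\mathrm{CAT}(\kappa)$ spaces, see \cite{KR24} and \cite{GMO26}. These works cover much more than the quadratic Euclidean case. In that case, the proof below removes the need for a duality theorem, a dual maximizing sequence, approximation of the marginals and Strassen's theorem. Its only compactness argument on measures is Prokhorov's theorem in $C(\mu,\nu)$.

The separate ingredients are not new. Inequality \eqref{eq:angle} is used by Alfonsi and Jourdain \cite[proof of Proposition 2.2]{AJ26} to show that $\mu\mapsto\bar\mu$ is non-expansive. They, and Kim, Kim and Natale \cite{KKN25}, also view $\bar\mu$ as the law of a Hilbert projection. Ehrlacher, Lelotte and Nenna \cite{ELN26} derive an optimality criterion for weak costs by linearization, and for $\Tb$ their condition is the cyclic inequality \eqref{eq:cyclic} below. The proof of Proposition \ref{prop:key}\,(b) is the standard proof of the optimality criterion for $W_2$ of \cite{KS84,RR90}: the rerouting argument of Gangbo and McCann \cite{GM96}, followed by Rockafellar's formula \cite{Roc66}. Lemma \ref{lem:moreau} is due to Moreau \cite{Mor65}. A link between convex order and maximal correlation is studied in \cite{WZ22}.

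What we have not found elsewhere is the use of Rockafellar's formula on $Y$ and the residual to \emph{construct} $f^\circ$, and the deduction of the whole theorem from \eqref{eq:key}. Rockafellar's theorem does occur in \cite{BBP19}, but it is applied there to the plan between $\mu$ and $\bar\mu$.

\section{Link with Strassen's theorem and with classical transport}\label{sec:link}
Here we take the statements of the introduction for granted. Since their proofs do not use Strassen's theorem, its square integrable case becomes a consequence.

\begin{cor}
If $\mu,\nu\in\Pt$ and $\mu\leqc\nu$, some coupling of $\mu$ and $\nu$ satisfies $\E[Y|X]=X$.
\end{cor}
\begin{proof}
As $\mu\in B_\nu$, Proposition \ref{prop:projection} gives $\Tb(\nu|\mu)=0$. Any optimal coupling will do.
\end{proof}

The idea of the proof can also be stated as a criterion.

\begin{cor}
A coupling $(X,Y)$ of $\mu$ and $\nu$ is optimal for $\Tb$ if and only if $(X-\E[Y|X],Y)$ is a $W_2$-optimal coupling of its two marginals.
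\end{cor}
\begin{proof}
Put $Z=2(X-\E[Y|X])$. The second condition means that $\E[Z'\cdot Y']\leq\E[Z\cdot Y]$ whenever $Z'$ has the law of $Z$ and $Y'\sim\nu$, and this implies \eqref{eq:angle}. Conversely, if $(X,Y)$ is optimal, Proposition \ref{prop:key}\,(b) gives $f^*(Z)=Z\cdot Y-f(Y)$, which is integrable. Hence $\E[Z'\cdot Y']\leq\E[f^*(Z')]+\E[f(Y')]=\E[Z\cdot Y]$.
\end{proof}

\section{Proofs}\label{sec:proofs}
Besides standard measure theory and the projection on a closed convex subset of a Hilbert space, we use one textbook fact: a lower semi-continuous convex function $f:\R^d\to\R\cup\{+\infty\}$ is the supremum of a sequence of affine functions $\ell_k$. In particular it obeys Jensen's inequality, and monotone convergence along $\max(\ell_1,\dots,\ell_k)$ gives
\begin{equation}\label{eq:order}
-\infty<\int f\,d\eta\leq\int f\,d\nu,\qquad\forall f\in\F,\quad\forall\eta\in B_\nu.
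\end{equation}

\subsection{Proof of the key inequality}

\begin{proof}[Proof of Item (a) of Proposition \ref{prop:key}]
By \eqref{eq:b} the map $\pi\mapsto b_\pi$ is affine, so $K=\{b_\pi:\pi\in C(\mu,\nu)\}$ is a non-empty convex subset of $H$. To see that it is closed, let $b_{\pi_n}\to b$ in $H$. The $\pi_n$ have fixed marginals, so by Prokhorov's theorem we may assume that they converge weakly to some $\pi\in C(\mu,\nu)$. If $g$ is bounded and continuous, then $g(x)\cdot y$ is continuous and its second moment under $\pi_n$ is at most $\sup|g|^2\int|y|^2d\nu$. By uniform integrability we can pass to the limit in \eqref{eq:b}, which gives $\langle g,b\rangle=\langle g,b_\pi\rangle$. Such $g$ are dense in $H$, so $b=b_\pi\in K$.

Therefore $K$ has a unique point $T$ nearest to $\Id$, and $\pi$ is optimal exactly when $b_\pi=T$. This is equivalent to $\langle\Id-b_\pi,b_{\pi'}-b_\pi\rangle\leq0$ for all $\pi'\in C(\mu,\nu)$, which is \eqref{eq:angle} by \eqref{eq:b}.
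\end{proof}

\begin{proof}[Proof of Item (b) of Proposition \ref{prop:key}]
Fix a Borel version of $T$ and put $S(x)=2(x-T(x))$. Let $(X,Y)\sim\pi$, and let $\Gamma$ be the support of the law of $(Y,S(X))$. We claim that for all $(y_0,z_0),\dots,(y_n,z_n)\in\Gamma$, with indices taken modulo $n+1$,
\begin{equation}\label{eq:cyclic}
\sum_{i=0}^n z_i\cdot(y_{i+1}-y_i)\leq0.
\end{equation}
For $\eps>0$, each set $A_i=\{(x,y):|y-y_i|<\eps,\ |S(x)-z_i|<\eps\}$ has positive $\pi$-measure. Let $\pi_i=\pi(\,\cdot\,|A_i)$, with marginals $\mu_i$ and $\nu_i$, and let $t=\min_i\pi(A_i)/(n+1)$. Since $t\sum_i\pi_i\leq\pi$, the measure
\[
\pi'=\pi+t\sum_{i=0}^n(\mu_i\otimes\nu_{i+1}-\pi_i)
\]
is non-negative, and it has the same marginals as $\pi$. So \eqref{eq:angle} yields
\[
\sum_{i=0}^n\iint S(x)\cdot y\,d\mu_i(x)d\nu_{i+1}(y)\leq\sum_{i=0}^n\iint S(x)\cdot y\,d\pi_i(x,y).
\]
As $\eps\to0$, the $i$-th terms tend to $z_i\cdot y_{i+1}$ and $z_i\cdot y_i$ respectively, which proves \eqref{eq:cyclic}.

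Now fix $(y_0,z_0)\in\Gamma$ and, following Rockafellar, define
\[
f(v)=\sup\Big\{\sum_{i=0}^{n-1}z_i\cdot(y_{i+1}-y_i)+z_n\cdot(v-y_n)\Big\},\qquad v\in\R^d,
\]
the supremum being over all $n\geq0$ and all chains $(y_1,z_1),\dots,(y_n,z_n)\in\Gamma$. As a supremum of affine functions, $f$ is convex and lower semi-continuous, and $f(y_0)\leq0$ by \eqref{eq:cyclic}. Appending a point $(y,z)\in\Gamma$ to an arbitrary chain shows that
\[
f(v)\geq f(y)+z\cdot(v-y),\qquad\forall v\in\R^d.
\]
Taking $n=0$ in the definition, and $v=y_0$ in the last inequality, we get
\[
z_0\cdot(y-y_0)\leq f(y)\leq z\cdot(y-y_0),\qquad\forall(y,z)\in\Gamma.
\]
Almost surely $(Y,S(X))\in\Gamma$, so $S(X)\in\partial f(Y)$. Since $Y$ and $S(X)$ are square integrable, the two bounds show that $f(Y)$ is integrable, that is, $f\in\F$.
\end{proof}

\begin{proof}[Proof of Item (c) of Proposition \ref{prop:key}]
For $\mu$-almost every $x$, the measure $p_x$ has barycenter $T(x)$, integrates $f$, and is concentrated on points $y$ with $S(x)\in\partial f(y)$. Fix such an $x$. For any $v\in\R^d$, integrating $f(v)\geq f(y)+S(x)\cdot(v-y)$ against $dp_x(y)$ gives
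\begin{align*}
f(v)&\geq\int f\,dp_x+2(x-T(x))\cdot(v-T(x))\\
&=\int f\,dp_x+|T(x)-x|^2+|v-T(x)|^2-|v-x|^2.\qedhere
\end{align*}
\end{proof}

In the next two subsections, $\pi$, $p$, $T$ and $f$ are those of Proposition \ref{prop:key}. Recall that $\|T-\Id\|^2=\Tb(\nu|\mu)$.

\subsection{Proof that the projection is the image of \texorpdfstring{$\mu$ under $T$}{mu under T}}

\begin{proof}[Proof of Proposition \ref{prop:projection}]
Set $\bar\mu=T_\#\mu$. Jensen's inequality for $p_x$ gives $\bar\mu\in B_\nu$, and the coupling $(X,T(X))$ gives $W_2^2(\mu,\bar\mu)\leq\Tb(\nu|\mu)$. Let $\eta\in B_\nu$ and let $(X,V)$ be any coupling of $\mu$ and $\eta$. Evaluate \eqref{eq:key} at $(X,V)$ and take expectations:
\[
\int f\,d\eta+\E[|V-X|^2]\geq\int f\,d\nu+\Tb(\nu|\mu)+\E[|V-T(X)|^2].
\]
In view of \eqref{eq:order}, it follows that $W_2^2(\mu,\eta)\geq\Tb(\nu|\mu)+W_2^2(\bar\mu,\eta)$. So the minimum of $W_2^2(\mu,\cdot)$ on $B_\nu$ equals $\Tb(\nu|\mu)$, and it is reached at $\bar\mu$ and nowhere else.
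\end{proof}

\subsection{Proof of the main result}
The regularity of $\varphi$ has nothing to do with transport. It comes from the next lemma, proved in \S\ref{sub:moreau}.

\begin{lem}[Moreau]\label{lem:moreau}
Let $g:\R^d\to\R\cup\{+\infty\}$ be convex, lower semi-continuous and finite somewhere. Set $h=\frac12(g+|\cdot|^2)$ and $\varphi=h^*$. Then $\varphi$ is finite, convex and differentiable on $\R^d$, $\nabla\varphi$ is $1$-Lipschitz, and $Q_2g=|\cdot|^2-2\varphi$. For every $x$, the only minimizer of $v\mapsto g(v)+|v-x|^2$ is $\nabla\varphi(x)$.
\end{lem}

In particular $Q_2g$ is continuous and grows at most quadratically, so it is $\mu$-integrable.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $g\in\F$. By the definition of $Q_2$ and Jensen's inequality, for $\mu$-almost every $x$,
\begin{equation}\label{eq:chain}
Q_2g(x)\leq g(T(x))+|T(x)-x|^2\leq\int g\,dp_x+|T(x)-x|^2.
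\end{equation}
Integrating gives $\int Q_2g\,d\mu-\int g\,d\nu\leq\Tb(\nu|\mu)$, with equality if and only if the three terms in \eqref{eq:chain} agree $\mu$-almost everywhere. They do agree for $g=f$, as one sees by dropping the last term of \eqref{eq:key} and taking the infimum over $v$. So $f^\circ=f$ satisfies \eqref{eq:attainment}.

(b) Let $f^\circ\in\F$ satisfy \eqref{eq:attainment}. Lemma \ref{lem:moreau} gives the regularity of $\varphi$. For $g=f^\circ$ and $\mu$-almost every $x$, the first inequality in \eqref{eq:chain} is an equality, so $T(x)$ minimizes $f^\circ+|\cdot-x|^2$. By the lemma, $T=\nabla\varphi$ $\mu$-almost everywhere, whence $\bar\mu=T_\#\mu=\nabla\varphi_\#\mu$.

(c) By Proposition \ref{prop:key}\,(a), optimal couplings exist, and they are those for which $\E[Y|X]=T(X)=\nabla\varphi(X)$ almost surely. The variable $M=\E[Y|X]$ then has law $\bar\mu$, and $\E[Y|M]=M$ by the tower property.
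\end{proof}

\subsection{Proof of the technical Lemma \ref{lem:moreau}}\label{sub:moreau}

\begin{proof}
Put $F_x(v)=h(v)-x\cdot v$, so that $g(v)+|v-x|^2=|x|^2+2F_x(v)$ and $\inf F_x=-\varphi(x)$. This gives the formula for $Q_2g$. Since $g$ has an affine minorant, the lower semi-continuous function $F_x$ tends to $+\infty$ at infinity and has a minimizer $P(x)$. Thus $\varphi$ is finite, and it is convex as a supremum of affine functions. By convexity of $F_x-\frac12|\cdot|^2$, for $0<t<1$,
\[
F_x(P(x))\leq F_x\big((1-t)P(x)+tv\big)\leq(1-t)F_x(P(x))+tF_x(v)-\tfrac{t(1-t)}2|v-P(x)|^2.
\]
Rearranging, dividing by $t$ and letting $t\to0$, we find $F_x(v)\geq-\varphi(x)+\frac12|v-P(x)|^2$. So the minimizer is unique, and the choice $v=P(x')$ gives
\[
\varphi(x)-\varphi(x')-P(x')\cdot(x-x')\geq\tfrac12|P(x)-P(x')|^2.
\]
Adding the same inequality with $x$ and $x'$ exchanged yields $(P(x)-P(x'))\cdot(x-x')\geq|P(x)-P(x')|^2$, so $P$ is $1$-Lipschitz. The same two inequalities then give
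\[
0\leq\varphi(x)-\varphi(x')-P(x')\cdot(x-x')\leq(P(x)-P(x'))\cdot(x-x')\leq|x-x'|^2.
\]
Hence $\varphi$ is differentiable everywhere, with $\nabla\varphi=P$.
\end{proof}

\end{document}
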